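\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ad}{\mathrm{Ad}}

\title[Orthogonality via the Capelli determinant]{Orthogonality of Fourier coefficients for $\mathrm{GL}(r)$ via the Capelli determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
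We give a short proof of Jana's orthogonality relation for the Fourier coefficients of automorphic forms for $\mathrm{PGL}_r(\mathbb{Z})$, $r\ge 2$, ordered by analytic conductor. The original proof rests on the Jana--Nelson theory of analytic newvectors. We replace that theory by one expansion of the Capelli determinant and an integration by parts, and we evaluate the geometric side without Kloosterman sums. Our spectral weight is explicit, and we also show that it decays rapidly beyond the conductor cut-off.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Many statistical questions about a growing family $\mathcal{F}$ of automorphic representations of $\GL(r)$ reduce to the sums of Fourier coefficients
$$\sum_{\pi\in\mathcal{F}}\overline{\lambda_\pi(m)}\lambda_\pi(n).$$
As for Dirichlet characters, one expects these sums to detect the condition $m=n$. Jana \cite{Ja} considered the family of representations whose analytic conductor $C(\pi)$ is less than $X$, and found a weighted version of the sum which detects $m=n$ exactly, in a long range. From this he deduced a vertical Sato--Tate law, a density estimate, a large sieve inequality, a second moment bound and, conditionally, the distribution of low-lying zeros.

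The hard step is to show that the weight is large on the whole family, however unequal the sizes of the Langlands parameters of $\pi$ may be. In \cite{Ja} this comes from the main theorem of Jana--Nelson \cite{JN}. The purpose of this article is to give a direct proof of the orthogonality relation, including that step.

\subsection{Main Theorems}
Fix $r\ge2$ and put $G:=\PGL_r(\R)$, $\Gamma:=\PGL_r(\Z)$ and $\X:=\Gamma\backslash G$. We keep the notation of \cite{Ja}. Thus $\hat{\X}$ consists of the automorphic representations occurring in the spectral decomposition of $L^2(\X)$, with Plancherel measure $d\mu_\aut$, and $\hat{\X}_\gen$ is its generic part. The coefficients $\lambda_\pi(m)$, the harmonic weight $\ell(\pi)$ and the conductor $C(\pi)$ are recalled in \S\ref{set-up}. For $m,n\in\N^{r-1}$ we write
$$M(m,n):=\prod_{i=1}^{r-1}m_i^{r-i}n_i^{i}.$$

\subsection{Orthogonality of Fourier coefficients}

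\begin{theorem}\label{orthogonality}
There is a constant $\kappa>0$, depending only on $r$, and for every $X\ge1$ a function $J_X:\hat{\X}_\gen\to[0,1]$ satisfying
\begin{itemize}
\item $J_X(\pi)\ge1/4$ for all $\pi\in\hat{\X}_\gen$ with $C(\pi)\le X$,
\item $\int_{\hat{\X}_\gen}\frac{J_X(\pi)}{\ell(\pi)}d\mu_\aut(\pi)=\kappa X^{r-1}$,
\end{itemize}
such that
$$\int_{\hat{\X}_\gen}\overline{\lambda_\pi(m)}\lambda_\pi(n)\frac{J_X(\pi)}{\ell(\pi)}d\mu_\aut(\pi)=\delta_{m=n}\,\kappa X^{r-1}$$
for all $m,n\in\N^{r-1}$ with $\min(M(m,n),M(n,m))\le X^r$.
\end{theorem}

This contains \cite[Theorem 1]{Ja}, where $X$ is large, the lower bound is stated for cuspidal $\pi$, and the minimum is at most a small multiple of $X^r$.

For Maass forms ordered by Laplace eigenvalue, an asymptotic orthogonality relation was conjectured by Zhou \cite{Zh}. For results in that aspect see \cite{Bru} when $r=2$, \cite{B1,GK} when $r=3$, and \cite{GSW} when $r=4$. The level aspect is treated for all $r$ by Blomer \cite{B2}.

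\subsection{Decay of the weight}
The next result is a supplement, and is not used in the proof of Theorem \ref{orthogonality}.

\begin{theorem}\label{decay}
The function $J_X$ constructed for Theorem \ref{orthogonality} satisfies
$$J_X(\pi)\ll_{K}(1+C(\pi)/X)^{-K}$$
for all $K\ge0$, $X\ge1$ and $\pi\in\hat{\X}_\gen$.
\end{theorem}

Such decay was predicted in \cite[Remark 2]{Ja} for the similar weight used there. See also \cite[Remark 5]{JN}.

\subsection{Smoothened average using the Capelli determinant}
Following \cite{JN}, we take a fixed bump function $v$ in the Kirillov model. Our weight $J_X(\pi)$ is the squared norm of an average of the translates of $v$ by $\left(\begin{smallmatrix}1_{r-1}&\\c&1\end{smallmatrix}\right)$, with $|c|$ at most a small multiple of $1/X$. We must show that these matrices barely move $v$ when $C(\pi)\le X$.

In \cite{JN} this is deduced from a pointwise estimate. The proof of that estimate uses the Whittaker--Plancherel formula, the $\GL(r)\times\GL(r-1)$ local functional equation, a bound towards Ramanujan, and a long analysis of spherical Whittaker functions. We need only an $L^2$-estimate, and we get it by differentiating in $c$. For $r=2$ and infinitesimal character $(\nu,-\nu)$, the Casimir equation says that $E_{21}$ acts in the Kirillov model by
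$$\frac{1}{2\pi iy}\left(\nu^2-(y\partial_y-\tfrac12)^2\right),$$
which has size $O(1+|\nu|^2)=O(C(\pi))$ on $v$. For general $r$ we use the Capelli determinant in place of the Casimir element. A determinant is linear in its last row. Consequently the last row of the Lie algebra acts by operators which depend \emph{linearly} on the elementary symmetric functions of the infinitesimal character, and all of those are $O(C(\pi))$.

The idea that the centre of the enveloping algebra controls the last row is not new. Jacquet \cite[Lemma 3]{Jq} proved a qualitative form of our Lemma \ref{last-row}; see also \cite[Lemma 1]{Ke}. The same idea underlies Nelson's asymptotic analysis of the Kirillov model \cite[\S12]{N}. Capelli elements are also a familiar source of differential equations for Whittaker functions, as in \cite{HIM}. Our contribution is to observe that the explicit identity \eqref{expansion} gives exactly the analytic conductor.

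On the global side we compute the inner product of two Poincar\'e series, which is the classical route to the Kuznetsov formula (cf.\ \cite[Chapter 11]{G}, \cite{B2}). The size argument of \cite[Lemma 3.2]{Ja}, which we redo in Lemma \ref{support}, leaves only the mirabolic terms. We integrate those one column at a time, as in the Fourier expansion of Piatetski-Shapiro and Shalika \cite{Sh}. This removes the need for Bessel distributions, the Bruhat decomposition and Kloosterman sums.

No result of \cite{Ja,JN,Jq,N} is assumed. We quote only Capelli's theorem and the standard facts about $\lambda_\pi$, $\ell(\pi)$, $d\mu_\aut$ and $C(\pi)$ stated in the next section.

\section{Preliminary set-up}\label{set-up}

\subsection{Basic notations}
For $k<r$ we embed $\GL_k(\R)$ in the upper left corner of $G$, and we put $H:=\GL_{r-1}(\R)$. Let $N<G$ and $N_k<\GL_k(\R)$ be the upper triangular unipotent subgroups. Let $P<G$ be the mirabolic subgroup, whose elements have last row $(0,\dots,0,1)$. We write $\Gamma_N:=\Gamma\cap N$, $\Gamma_P:=\Gamma\cap P$ and $[N]:=\Gamma_N\backslash N$.

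Let $E_{ij}$ be the matrix units. For a column $b\in\R^k$ and a row $c\in\R^{r-1}$ put
$$u_k(b):=1+\sum_{i\le k}b_iE_{i,k+1},\qquad Y_c:=\sum_{j<r}c_jE_{rj},\qquad \bar u(c):=1+Y_c=\exp Y_c.$$
Each $g\in G$ with $g_{rr}\ne0$ is uniquely of the form $u_{r-1}(b)h\bar u(c)$ with $h\in H$. We give $\X$ and $[N]$ volume one, and scale the Haar measure on $H$ so that
\begin{equation}\label{measure}
\int_{N\backslash G}F(g)\,dg=\int_{\R^{r-1}}\int_{N_{r-1}\backslash H}F(h\bar u(c))\,\frac{dh}{|\det h|}\,dc.
\end{equation}
Another scaling would only multiply $\ell(\pi)$ below by a constant.

Let $e(z):=e^{2\pi iz}$ and $\psi(x):=e(\sum_kx_{k,k+1})$ for $x\in N$. For $m\in\N^{r-1}$ put $\tilde m:=\diag(m_1\cdots m_{r-1},\dots,m_1m_2,m_1,1)$ and\footnote{Listing the coordinates of $m$ and $n$ in the opposite order exchanges $M(m,n)$ and $M(n,m)$. So Theorem \ref{orthogonality} does not depend on this convention.}
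$$\psi_m(x):=\psi(\tilde mx\tilde m^{-1})=e\Big(\sum_{k}m_{r-k}x_{k,k+1}\Big).$$
For diagonal $a$ let $\delta(a):=\prod_{i<j}|a_i/a_j|$, so that $\int_{N\backslash G}F(ag)\,dg=\delta(a)\int_{N\backslash G}F(g)\,dg$.

\subsection{Automorphic Forms}
For $\pi\in\hat{\X}_\gen$ and smooth $\varphi\in\pi$, the functions $W_\varphi(g):=\int_{[N]}\varphi(xg)\overline{\psi(x)}dx$ form the Whittaker model $\W(\pi,\psi)$. The Fourier coefficients are defined by
\begin{equation}\label{fourier}
\int_{[N]}\varphi(xg)\overline{\psi_m(x)}\,dx=\frac{\lambda_\pi(m)}{\delta^{1/2}(\tilde m)}W_\varphi(\tilde mg).
\end{equation}
In particular $\lambda_\pi(1,\dots,1)=1$. The left side vanishes when $\pi$ is not generic.

Let $\HH:=L^2(N_{r-1}\backslash H,\psi)$. We use the Kirillov model in the following form \cite[\S3]{JS}, \cite{Ba}: restriction to $H$ identifies $\W(\pi,\psi)$ with a dense subspace of $\HH$, and the inner product of $\HH$ is $G$-invariant on that subspace. Thus every $\pi\in\hat{\X}_\gen$ acts unitarily on the same space $\HH$. The harmonic weight is defined by
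\begin{equation}\label{ell}
\|\varphi\|_\pi^2=\ell(\pi)\|W_\varphi\|_{\HH}^2.
\end{equation}
For cuspidal $\pi$ one has $\ell(\pi)\asymp L(1,\pi,\Ad)$, though we do not use this.

For $F_1,F_2\in C_c^\infty(\X)$ the spectral decomposition \cite{MW} gives Parseval's identity
\begin{equation}\label{parseval}
\langle F_1,F_2\rangle=\int_{\hat{\X}}\sum_{\varphi\in\B(\pi)}\langle F_1,\varphi\rangle\langle\varphi,F_2\rangle\,d\mu_\aut(\pi).
\end{equation}
Here $\B(\pi)$ is an orthonormal basis of smooth vectors, and the right side converges absolutely.

\subsection{L-functions and conductor}
If $\prod_{i=1}^r\Gamma_\R(s+\mu_i)$ is the archimedean $L$-factor of $\pi$, then $C(\pi):=\prod_i(1+|\mu_i|)$. Let $(\nu_1,\dots,\nu_r)$ be the infinitesimal character of $\pi$, and put
$$Q_\pi(t):=\prod_{i=1}^r(t+\nu_i).$$
The Langlands parameter of $\pi$ is a sum of pieces of dimension one or two \cite{Kn}. A piece of dimension one contributes $w$ to $\nu$, and $w$ or $w+1$ to $\mu$. A piece of dimension two contributes $w\pm k/2$ to $\nu$, and $w+k/2$, $w+k/2+1$ to $\mu$, for some $k\in\N$. Since $\pi$ is unitary, $\Re(w)$ is bounded in terms of $r$ (see \cite{V}). As $|w-k/2|$ and $|w+k/2|$ differ by at most $2|\Re(w)|$, we get
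\begin{equation}\label{conductor}
\prod_{i=1}^r(1+|\nu_i|)\asymp C(\pi).
\end{equation}
In particular, \emph{every coefficient of $Q_\pi$ is $O(C(\pi))$}.

\subsection{Capelli determinant}
We regard $\pi$ as a representation of $\GL_r(\R)$ with trivial central character. In $U(\mathfrak{gl}_r)[t]$, where $U$ denotes the complex enveloping algebra, put
$$A_{ij}:=E_{ij}+\delta_{i=j}\Big(t+j-\frac{r+1}{2}\Big),\qquad 
\Delta_k(t):=\sum_{\sigma\in \mathfrak{S}_k}\sgn(\sigma)A_{\sigma(k),k}\cdots A_{\sigma(1),1},$$
with $\Delta_0:=1$. The polynomial $\Delta_k$ is monic of degree $k$. For $k<r$ its coefficients lie in $U(\h)$, where $\h:=\mathfrak{gl}_{r-1}$.

Capelli's theorem \cite{Ca} (see \cite{HU}, or \cite[\S2]{Mo} for this order of the columns) states that the coefficients of $\Delta_r$ are central, and that
\begin{equation}\label{capelli}
\Delta_r(t)\ \text{ acts on $\pi$ by the scalar }\ Q_\pi(t).
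\end{equation}
The normalization can be checked on a lowest weight vector, where only the term $\sigma=1$ survives.

\subsection{Pre-Kuznetsov formula}
We fix two bump functions. The first is $f\in C_c^\infty(H)$, with support $\Omega$, chosen so that
$$v(h):=\int_{N_{r-1}}f(xh)\overline{\psi(x)}\,dx$$
is a unit vector in $\HH$. The second is an even, non-negative $\eta\in C_c^\infty(\R^{r-1})$ of integral one, supported in the unit ball. Let $\tau\in(0,1)$ be a constant to be chosen later. Until then, implied constants depend only on $r$, $f$ and $\eta$.

Put $T:=X/\tau$ and $\eta_T(c):=T^{r-1}\eta(Tc)$. Our weight is
\begin{equation}\label{weight}
J_X(\pi):=\|v_\pi\|^2,\qquad v_\pi:=\int_{\R^{r-1}}\eta_T(c)\,\pi(\bar u(c))v\,dc\in\HH.
\end{equation}
Define a function on $G$, vanishing where $g_{rr}=0$, by
$$\phi(u_{r-1}(b)h\bar u(c)):=e(b_{r-1})\,|\det h|\,v(h)\,\eta_T(c).$$
It is smooth and satisfies $\phi(xg)=\psi(x)\phi(g)$ for $x\in N$. Its support lies in the closed set
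\begin{equation}\label{support-phi}
\{xh\bar u(c)\mid x\in N,\ h\in\Omega,\ |c|\le1/T\},
\end{equation}
which is compact modulo $\Gamma_N$. Hence the Poincar\'e series
$$F_m(g):=\sum_{\gamma\in\Gamma_N\backslash\Gamma}\phi_m(\gamma g),\qquad \phi_m(g):=\delta^{-1/2}(\tilde m)\phi(\tilde mg),$$
is a locally finite sum and lies in $C_c^\infty(\X)$. Note that $\phi_m(xg)=\psi_m(x)\phi_m(g)$ for $x\in N$.

\begin{prop}\label{kuznetsov}
For all $m,n\in\N^{r-1}$,
$$\int_{\hat{\X}_\gen}\overline{\lambda_\pi(m)}\lambda_\pi(n)\frac{J_X(\pi)}{\ell(\pi)}d\mu_\aut(\pi)=\langle F_m,F_n\rangle.$$
\end{prop}

\begin{proof}
Let $\varphi\in\B(\pi)$. Unfolding shows that $\langle\varphi,F_m\rangle=0$ unless $\pi$ is generic. In that case \eqref{fourier} and \eqref{measure} give
\begin{align*}
\langle\varphi,F_m\rangle&=\frac{\lambda_\pi(m)}{\delta(\tilde m)}\int_{N\backslash G}W_\varphi(\tilde mg)\overline{\phi(\tilde mg)}\,dg\\
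&=\lambda_\pi(m)\int_{\R^{r-1}}\eta_T(c)\langle\pi(\bar u(c))W_\varphi,v\rangle\,dc=\lambda_\pi(m)\langle W_\varphi,v_\pi\rangle,
\end{align*}
where the last step uses that $\eta$ is even. By \eqref{ell} the vectors $\ell(\pi)^{1/2}W_\varphi$ form an orthonormal basis of $\HH$. Now apply \eqref{parseval}.
\end{proof}

\section{Proof of Theorem \ref{orthogonality}}

\subsection{Local archimedean computation}
Let $\pi\in\hat{\X}_\gen$, and let $\Lambda(W):=W(1)$ be the Whittaker functional on $\W(\pi,\psi)$. For $D\in U(\mathfrak{gl}_r)$ we write $\Lambda D$ for the functional $\Lambda\circ\pi(D)$. With $\omega:=e'(0)\neq0$, differentiating $W(x)=\psi(x)W(1)$ gives
\begin{equation}\label{whittaker}
\Lambda E_{j-1,j}=\omega\Lambda,\qquad \Lambda E_{ij}=0\quad(i<j-1).
\end{equation}

\begin{lemma}\label{last-row}
For each $j<r$ we have $\Lambda E_{rj}=\Lambda D_j$, where $D_j$ is a linear combination, with coefficients $O(C(\pi))$, of finitely many elements of $U(\h)$ that depend only on $r$.
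\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{expansion}
Q_\pi(t)\Lambda=\sum_{j=1}^r(-\omega)^{r-j}\Lambda A_{rj}\Delta_{j-1}(t).
\end{equation}
By \eqref{capelli} the left side is $\Lambda\Delta_r(t)$. Consider a term $\Lambda A_{\sigma(r),r}\cdots A_{\sigma(1),1}$, and let $j:=\sigma^{-1}(r)$. If $j<r$ then $\sigma(r)<r$. By \eqref{whittaker} the first factor then kills $\Lambda$ unless $\sigma(r)=r-1$, in which case it multiplies $\Lambda$ by $\omega$. If also $j<r-1$, then $\sigma(r-1)<r-1$ and the same reasoning applies to the second factor, and so on. Hence the term vanishes unless $\sigma(k)=k-1$ for all $k>j$. Such a $\sigma$ is the product of a cycle of sign $(-1)^{r-j}$ and an arbitrary permutation of $\{1,\dots,j-1\}$. Summing over these proves \eqref{expansion}.

Since $E_{rr}$ acts as $-\sum_{i<r}E_{ii}\in\h$, the term $j=r$ in \eqref{expansion} equals $\Lambda R(t)$ for some $R\in U(\h)[t]$ independent of $\pi$. For $j<r$ we compare the coefficients of $t^{j-1}$, denoted by $[t^{j-1}]$. As $\Delta_{k-1}$ is monic of degree $k-1$, we find
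$$(-\omega)^{r-j}\Lambda E_{rj}=\Lambda\,[t^{j-1}](Q_\pi-R)-\sum_{j<k<r}(-\omega)^{r-k}\Lambda E_{rk}\,[t^{j-1}]\Delta_{k-1}.$$
The coefficients of $Q_\pi$ are $O(C(\pi))$, while those of $R$ and $\Delta_{k-1}$ are fixed elements of $U(\h)$. The lemma follows by descending induction on $j$, substituting $\Lambda D_k$ for $\Lambda E_{rk}$ on the right.
\end{proof}

\begin{lemma}\label{invariance}
For all $c\in\R^{r-1}$ we have $\|\pi(\bar u(c))v-v\|\ll C(\pi)|c|$.
\end{lemma}

\begin{proof}
Let $W\in\W(\pi,\psi)$. Unfolding the definition of $v$, and using $hY_ch^{-1}=Y_{ch^{-1}}$ and Lemma \ref{last-row}, we have
\begin{align*}
\langle\pi(Y_c)W,v\rangle&=\int_H\Lambda\big(\pi(h)\pi(Y_c)W\big)\overline{f(h)}\,dh\\
&=\sum_{j<r}\int_H(\Lambda D_j)(\pi(h)W)\,(ch^{-1})_j\,\overline{f(h)}\,dh.
\end{align*}
For $\xi_1,\dots,\xi_d\in\h$,
$$(\Lambda\xi_1\cdots\xi_d)(\pi(h)W)=\partial_{s_1}\cdots\partial_{s_d}W(e^{s_1\xi_1}\cdots e^{s_d\xi_d}h)\big|_{s=0}.$$
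These are derivatives along $H$, so by the invariance of $dh$ we may move them onto the fixed functions $(h^{-1})_{ij}\overline{f(h)}$. Together with Cauchy--Schwarz, this gives
$$\langle\pi(Y_c)W,v\rangle\ll C(\pi)|c|\int_\Omega|W(h)|\,dh\ll C(\pi)|c|\,\|W\|.$$
We apply this bound to the vectors $\pi(\bar u(-sc))W$, all of which have norm $\|W\|$, and obtain
$$\langle W,\pi(\bar u(c))v-v\rangle=-\int_0^1\langle\pi(Y_c)\pi(\bar u(-sc))W,v\rangle\,ds\ll C(\pi)|c|\,\|W\|.$$
The lemma follows because $\W(\pi,\psi)$ is dense in $\HH$.
\end{proof}

\subsection{Auxiliary lemmata and proof of Theorem \ref{orthogonality}}

\begin{lemma}\label{support}
Let $\tau$ be sufficiently small in terms of $r$ and $f$, and let $M(m,n)\le X^r$. If $\gamma\in\Gamma$ and $\phi_m(\gamma g)\phi_n(g)\ne0$ for some $g\in G$, then $\gamma\in\Gamma_P$.
\end{lemma}

\begin{proof}
Both $\tilde m\gamma g$ and $\tilde ng$ lie in \eqref{support-phi}. Lifting $\gamma$ to $\GL_r(\Z)$ and eliminating $g$, we get an identity of matrices
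$$\tilde m\gamma\tilde n^{-1}x_2=z\,x_1h_1\bar u(c)h_2^{-1},\qquad x_i\in N,\quad h_i\in\Omega,\quad|c|\le2/T,\quad z\in\R^\times.$$
Taking determinants gives $|z|^r\asymp\det\tilde m/\det\tilde n$. Equivalently,
$$n_1\cdots n_{r-1}|z|\asymp M(m,n)^{1/r}.$$
Let $\gamma_{rj}$ be the first nonzero entry in the last row of $\gamma$. The $(r,j)$ entry on the left of the matrix identity is $\gamma_{rj}/\tilde n_{jj}$, and the last row on the right is $z(ch_2^{-1},1)$. If $j<r$, it follows that
$$1\le|\gamma_{rj}|\ll n_1\cdots n_{r-1}|z|/T\ll X/T=\tau,$$
which is false for small $\tau$. So the last row of $\gamma$ is $(0,\dots,0,\pm1)$.
\end{proof}

\begin{lemma}\label{mirabolic}
Let $m,n\in\N^{r-1}$ and $S(g):=\sum_{\gamma\in\Gamma_N\backslash\Gamma_P}\phi_m(\gamma g)$. Then
$$\int_{[N]}S(xg)\overline{\psi_n(x)}\,dx=\delta_{m=n}\,\phi_m(g).$$
\end{lemma}

\begin{proof}
For $1\le k<r$ put $S_k(g):=\sum_{\gamma\in N_k(\Z)\backslash\GL_k(\Z)}\phi_m(\gamma g)$, and put $S_0:=\phi_m$. Then $S=S_{r-1}$. For $\gamma\in\GL_k(\Z)$ we have $\gamma u_k(b)=u_k(\gamma b)\gamma$, so
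$$\phi_m(\gamma u_k(b)g)\overline{\psi_n(u_k(b))}=e\big(m_{r-k}(\gamma b)_k-n_{r-k}b_k\big)\,\phi_m(\gamma g).$$
The integral of this over $b\in[0,1]^k$ vanishes unless $m_{r-k}$ times the last row of $\gamma$ equals $(0,\dots,0,n_{r-k})$. That row is primitive, so this happens exactly when $m_{r-k}=n_{r-k}$ and the row is $(0,\dots,0,1)$. The cosets with this last row are represented by $N_{k-1}(\Z)\backslash\GL_{k-1}(\Z)$. Hence
$$\int_{[0,1]^k}S_k(u_k(b)g)\overline{\psi_n(u_k(b))}\,db=\delta_{m_{r-k}=n_{r-k}}\,S_{k-1}(g).$$
The matrices $u_{r-1}(b^{(r-1)})\cdots u_1(b^{(1)})$ with $b^{(k)}\in[0,1)^k$ form a fundamental domain for $[N]$, on which $dx$ is Lebesgue measure. So the lemma follows by applying the last identity for $k=r-1,\dots,1$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orthogonality}]
The vector $v_\pi$ in \eqref{weight} is an average of unit vectors, so $0\le J_X\le1$. Lemma \ref{invariance} gives
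$$\|v_\pi-v\|\ll\tau\,C(\pi)/X.$$
We fix $\tau$ so small that Lemma \ref{support} applies and that $\|v_\pi-v\|\le1/2$ whenever $C(\pi)\le X$. Then $J_X(\pi)\ge1/4$ for all such $\pi$.

By Proposition \ref{kuznetsov} it remains to compute $\langle F_m,F_n\rangle$. Exchanging $m$ and $n$ conjugates this number, so we may assume that $M(m,n)\le X^r$. Unfolding $F_n$, and using Lemma \ref{support} and then Lemma \ref{mirabolic}, we get
$$\langle F_m,F_n\rangle=\int_{\Gamma_N\backslash G}F_m\overline{\phi_n}=\int_{\Gamma_N\backslash G}S\,\overline{\phi_n}=\delta_{m=n}\int_{N\backslash G}|\phi_n|^2=\delta_{m=n}\int_{N\backslash G}|\phi|^2.$$
By \eqref{measure} the last integral equals $\kappa X^{r-1}$, where
$$\kappa:=\tau^{1-r}\int_{\R^{r-1}}\eta(c)^2\,dc\int_{N_{r-1}\backslash H}|v(h)|^2|\det h|\,dh>0.$$
This is the orthogonality relation. Its case $m=n=(1,\dots,1)$ gives the total mass.
\end{proof}

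\section{Proof of Theorem \ref{decay}}
We use once more that the Capelli determinant is linear in its last row. The constant $\tau$ is now fixed, so $T\asymp X$.

\begin{lemma}\label{derivatives}
Let $D\in U(\mathfrak{gl}_r)$ be a monomial in the $E_{ij}$ in which at most $K$ factors have $i=r$, and let it act by right differentiation. Then
$$D\phi(h\bar u(c))\ll_DT^{K+r-1}\qquad(h\in\Omega,\ |c|\le1/T).$$
\end{lemma}

\begin{proof}
In the coordinates $g=u_{r-1}(b)h\bar u(c)$, each $E_{ij}$ is a smooth vector field independent of $T$. If $i<r$ it is tangent to the subgroup $P=\{c=0\}$. Its component in the $c$-directions is then a combination of the fields $c_k\partial_{c_l}$ with smooth coefficients.

Now use the coordinates $(b,h,y)$ with $y:=Tc$. In these, $T^{1-r}\phi$ is a fixed smooth function, $\partial_{c_l}=T\partial_{y_l}$, and $c_k\partial_{c_l}=y_k\partial_{y_l}$. So the coefficients of the fields $E_{ij}$ $(i<r)$ and $T^{-1}E_{rj}$ are bounded on compact sets, as is each of their derivatives, uniformly in $T\ge1$. The Leibniz rule gives the claim.
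\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
We may assume that $K$ is an integer. Let $a$ be a coefficient of $Q_\pi$ of largest modulus, and let $Z$ be the corresponding coefficient of $\Delta_r$. By \eqref{conductor} and Jensen's formula,
$$C(\pi)\ll\prod_i\max(1,|\nu_i|)\le\max_{|t|=1}|Q_\pi(t)|\ll|a|.$$
Each monomial of $Z$ has at most one factor from the last row, and the same holds for the formal adjoint $Z^*$. For $W\in\W(\pi,\psi)$ we saw in the proof of Proposition \ref{kuznetsov} that $\langle W,v_\pi\rangle=\int_{N\backslash G}W\overline{\phi}$. So \eqref{capelli} and integration by parts give
$$a^K\langle W,v_\pi\rangle=\int_{N\backslash G}W\,\overline{(Z^*)^K\phi}.$$
The integrand is supported in \eqref{support-phi}. By \eqref{measure}, Lemma \ref{derivatives} and Cauchy--Schwarz, the integral is
$$\ll_KT^{K+r-1}\int_{|c|\le1/T}\|\pi(\bar u(c))W\|\,dc\ll T^K\|W\|.$$
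Hence $\|v_\pi\|\ll_K(X/C(\pi))^K$. Together with $\|v_\pi\|\le1$, this proves the theorem.
\end{proof}

\end{document}
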